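\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\yt}{\tilde y}

\title{Optimal One-sided Bounds in Wormald's\\ Differential Equation Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bennett and MacRury proved a one-sided version of Wormald's differential equation method, which applies when the expected one-step changes of a family of random variables are bounded above by a cooperative system of Lipschitz functions. We remove the cooperativity assumption, allow unbounded downward steps, and determine the best possible error term. Our main theorem is non-asymptotic. It says that with probability $1-e^{-N}$, the variables follow a solution to a system of differential inequalities with a forcing term of total ``cost'' about $N/n$. Given bounds on the size and variance of the noise, the resulting error is optimal up to a factor $1+o(1)$, for every bounded Lipschitz system and every failure probability tending to $0$. For smooth cooperative systems we find the optimal error explicitly, including for constant failure probabilities. We also deduce a sharper form of the two-sided method.
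\end{abstract}

\section{Introduction}\label{sec:intro}

Wormald's differential equation method \cite{wormald,warnke} concerns a random process whose state after $i$ steps is summarized by a vector $Z(i)=(Z_1(i),\ldots,Z_a(i))$, which implicitly depends on a large parameter $n$. Write $\D Z(i):=Z(i+1)-Z(i)$, and let $\cH_i$ be the history of the first $i$ steps. If the steps are small and $\E[\D Z(i)\mid\cH_i]$ is close to $f(i/n,Z(i)/n)$, then the method shows that $Z(i)/n$ is likely to be close to $y(i/n)$, where
\begin{equation}\label{eq:ode}
y'(t)=f(t,y(t)),\qquad y(0)=\yt,
\end{equation}
and $\yt\approx Z(0)/n$.

As a running example, taken from \cite{BM}, suppose that $m=\lfloor cn\rfloor$ distinct random edges on $n$ vertices are revealed one at a time. An \textbf{online algorithm} builds a matching by accepting or rejecting each edge on arrival. If $Z(i)$ is the size of its matching after $i$ steps, then
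\begin{equation}\label{eq:example}
\E[\D Z(i)\mid\cH_i]\le (1-2Z(i)/n)^2+O(1/n).
\end{equation}
Since the algorithm may reject an available edge, we have only an inequality.

Bennett and MacRury \cite{BM} extended the method to such inequalities. Call $f=(f_1,\ldots,f_a)$ \textbf{cooperative} if $f_j(t,x)$ is nondecreasing in $x_k$ whenever $k\ne j$. Leaving out a stopping time and the choice of domain, their result is as follows.

\begin{theorem}[Bennett and MacRury \cite{BM}]\label{thm:BM}
Let $f$ be cooperative, $L$-Lipschitz and bounded by $B$, and let $\lambda\ge\max\{\beta+B,(L+BL+\delta n)/(3L)\}$. Suppose that for all $j$ and $i<\sigma n$ we have $Z_j(0)\le n\yt_j+\lambda$,
\[
|\D Z_j(i)|\le\beta,\qquad \E[(\D Z_j(i))^2\mid\cH_i]\le b,\qquad \E[\D Z_j(i)\mid\cH_i]\le f_j(i/n,Z(i)/n)+\delta .
\]
Then $Z_j(i)\le ny_j(i/n)+3\lambda e^{2Li/n}$ for all $j$ and $i\le\sigma n$, except with probability at most $2a\exp\big(-\frac{\lambda^2}{2(b\sigma n+2\beta\lambda)}\big)$.
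\end{theorem}

This raises two questions. The first is what happens without cooperativity. As observed in \cite{BM}, the solution $y$ then need not be an upper bound. For instance, let $f_1(t,x)=\max\{0,\min\{x_2,1-x_2\}\}$, $f_2=1$ and $\yt=0$. Then $y_1(1)=1/4$. However, a solution to $z'\le f(t,z)$ can hold $z_2$ at $1/2$ once it gets there, and the largest possible value of $z_1(1)$ is $3/8$. The second question is how large the error term must be. For failure probability $e^{-N}$, the error at time $t=i/n$ in Theorem~\ref{thm:BM} is at least $3e^{2Lt}\sqrt{2b\sigma nN}$. Even in the two-sided setting, the main theorem of Warnke \cite{warnke} gives an error of at least $3e^{L\sigma}\sqrt{8\beta^2\sigma nN}$.

Our main theorem, Theorem~\ref{thm:main}, answers both questions. Add a single forcing term $u(t)\ge0$ to each of the inequalities $z_j'\le f_j(t,z)$, and charge $\int\Lambda^*(u)$ for it, where $\Lambda^*$ is the large deviation rate of one step. Let $y_j^{[r]}(t)$ be the supremum of the values $z_j(t)$ which can be reached at cost $r$. Roughly speaking, we prove that for any Lipschitz $f$,
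\[
Z_j(tn)\le n\,y_j^{[N/n]}(t)+\text{lower order terms}\qquad\text{with probability at least }1-e^{-N}.
\]
Theorem~\ref{thm:opt} shows that this is optimal for \emph{each} $f$ whenever $N\to\infty$, at any rate. For cooperative $f$ and $1\ll N\ll n$, the error is at most $(1+o(1))e^{Lt}\sqrt{bnN/L}$. Compared to Theorem~\ref{thm:BM}, this halves the exponent and removes the dependence on $\sigma$, and the constant cannot be improved. The same error holds in the two-sided setting (Theorem~\ref{thm:two}).

Several of our ingredients come from other areas. Processes with set-valued drift are known to follow differential inclusions to first order \cite{BHS,GG,RS}, and the appearance of $y^{[0]}$ in place of $y$ is in that spirit. The cost $\int\Lambda^*(u)$ is the action functional of Freidlin and Wentzell \cite{FW}. It also governs moderate deviations of Markovian recursions \cite{DJ} and large deviations of diffusions with uncertain variance \cite{GJ}. For equations driven by Brownian motion, quantitative comparisons with deterministic control were recently given in \cite{CHK}. Our contribution is an explicit inequality of this type for arbitrary adapted processes under one-sided hypotheses, which covers all $N$ and loses nothing in the leading term.

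\subsection{Motivating Applications}\label{sec:app}

One-sided bounds are used to prove hardness results for online algorithms; see \cite{BM} for several examples. We illustrate our results on \eqref{eq:example}, where $y(t)=t/(1+2t)$. Let $f(x)$ equal $(1-2x)^2$ on $[0,1/2]$, $0$ for $x>1/2$, and $1-\sin 4x$ for $x<0$. Then $f$ is bounded and $4$-Lipschitz, and has a Lipschitz derivative.

For $1\ll N\ll n$, Theorem~\ref{thm:BM} bounds $Z(m)-ny(c)$ by about $3e^{8c}\sqrt{2cnN}$ with probability $1-e^{-N}$. In Theorem~\ref{thm:opt} we may take $b=1/4$ and $\beta=1$, and we have $v=\int_0^c\big(\frac{1+2s}{1+2c}\big)^4ds\le(1+2c)/10$. Thus every online algorithm satisfies
\[
Z(m)\le \frac{cn}{1+2c}+(1+o(1))\sqrt{\frac{(1+2c)nN}{20}}
\]
with the same probability. At $c=1$, the coefficient of $\sqrt{nN}$ drops from more than $12000$ to less than $0.39$. The theorem also gives $\E[Z(m)]\le cn/(1+2c)+O(1)$.

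\section{Main Theorem}\label{sec:main}

We write $\|\cdot\|$ for the $\ell^\infty$-norm, $\one$ for the all-ones vector, and $x_+:=\max\{x,0\}$. Inequalities between vectors are coordinatewise. Each process $(Z(i))_{i\ge0}$ takes values in $\R^a$, has integrable increments, and is adapted to a filtration $(\cH_i)_{i\ge0}$. Its \textbf{noise} is
\[
\xi(i):=\D Z(i)-\E[\D Z(i)\mid\cH_i].
\]
Given $\sigma,L,B>0$, we assume throughout that $f:[0,\sigma]\times\R^a\to\R^a$ satisfies:
\begin{enumerate}[a)]
\item $\|f(t,x)-f(t',x')\|\le L\max\{|t-t'|,\|x-x'\|\}$, and
\item $\|f(t,x)\|\le B$.
\end{enumerate}
A function with these properties on a smaller domain can always be extended. If the domain is a box, then composing with the projection onto the box gives an extension which also preserves cooperativity. We fix $\yt\in\R^a$ and let $y$ be the solution to \eqref{eq:ode}.

Given an integrable $h:[0,T]\to\R$, we call a bounded measurable function $z:[0,T]\to\R^a$ an \textbf{$h$-subsolution} if
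\[
z(t)-z(s)\le\int_s^t\big(f(\tau,z(\tau))+h(\tau)\one\big)\,d\tau\qquad\text{for all }0\le s\le t\le T.
\]
This is the inequality $z'\le f(t,z)+h\one$, with downward jumps allowed.

Let $\Lambda:[0,\infty)\to[0,\infty]$ be convex with $\Lambda(0)=0$, finite at some positive point, and not identically zero. For $x\ge0$, set $\Lambda^*(x):=\sup_{\theta\ge0}(\theta x-\Lambda(\theta))$. The \textbf{cost} of a function $u\ge 0$ on $[0,t]$ is $\int_0^t\Lambda^*(u(s))\,ds$. For $r\ge0$, define the \textbf{envelope}
\[
y_j^{[r]}(t):=\sup\big\{z_j(t): z \text{ is a $u$-subsolution on $[0,t]$},\ z(0)\le\yt,\ u\ge0\text{ has cost at most }r\big\}.
\]

\begin{theorem}\label{thm:main}
Let $n\in\mathbb N$, $N>0$, $\delta\ge0$ and $2L/n\le\eps\le1$, and set
\[
\delta^*:=\delta+\frac{L(1+B+\delta)}{n},\qquad N_t:=N+\Big(2+\frac{5Lt}{\eps}\Big)\log(2a).
\]
Let $I$ be a stopping time and $m:=\min\{I,\lfloor\sigma n\rfloor\}$. Suppose that the following hold for all $0\le i<m$ and $1\le j\le a$:
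\begin{enumerate}
\item The `Boundedness Hypothesis': $\E[e^{\theta\xi_j(i)}\mid\cH_i]\le e^{\Lambda(\theta)}$ for all $\theta\ge0$.\label{c:bdd}
\item The `Trend Hypothesis': $\E[\D Z_j(i)\mid\cH_i]\le f_j(i/n,Z(i)/n)+\delta$.\label{c:trend}
\end{enumerate}
Then, with probability at least $1-e^{-N}$, there exist a function $u\ge0$ which is constant on each interval $[i/n,(i+1)/n)$, and a $((1+\eps)u+\delta^*)$-subsolution $z$ on $[0,m/n]$ with $z(0)=Z(0)/n$, such that for all $0\le i\le m$ and $t=i/n$,
\begin{gather}
0\le Z(i)/n-z(t)\le\frac{\eps}{L}\,u(t)\one,\label{eq:close}\\
\frac{\eps}{2L}\Lambda^*(u(t))+\int_0^t\Lambda^*(u(s))\,ds\le\frac{N_t}{n}.\label{eq:budget}
\end{gather}
\end{theorem}

\begin{Remark}[One-sided Boundedness]\label{rem:bennett}
Condition~\ref{c:bdd} holds with
\begin{equation}\label{eq:bennett}
\Lambda(\theta)=b\beta^{-2}(e^{\beta\theta}-1-\beta\theta)
\end{equation}
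whenever $X\le\beta$ and $\E[X^2\mid\cH_i]\le b$, where $X$ is either $\D Z_j(i)$ or $\xi_j(i)$. Indeed, $(e^s-1-s)/s^2$ is increasing, so $\E[e^{\theta X}\mid\cH_i]\le1+\theta\E[X\mid\cH_i]+\Lambda(\theta)\le e^{\theta\E[X\mid\cH_i]+\Lambda(\theta)}$. No lower bound on the steps is needed.
\end{Remark}

For this choice of $\Lambda$ we get the following explicit bounds.

\begin{corollary}[of Theorem~\ref{thm:main}]\label{cor:explicit}
In the setting of Theorem~\ref{thm:main}, let $\Lambda$ be given by \eqref{eq:bennett}, and assume the `Initial Condition' $Z(0)\le n\yt+\lambda\one$, where $\lambda\ge0$. For $0\le\ell\le L$, set $g_\ell(t):=\lambda e^{\ell t}+n\delta^*\int_0^te^{\ell s}ds$. Then, with probability at least $1-e^{-N}$, the following hold for all $1\le j\le a$, $0\le i\le m$ and $t=i/n$.
\begin{enumerate}[(i)]
\item With $r:=(1+\eps)^2N_t/n$,
\[
Z_j(i)\le ny_j^{[r]}(t)+g_L(t)+2\sqrt{\eps bnN_t/L}+\beta N_t .
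\]
\item If $f$ is cooperative, then with $N^*:=N+7\eps^{-2}\log(2a)$,
\[
Z_j(i)\le ny_j(t)+g_L(t)+e^{Lt}\Big((1+2\eps)\sqrt{bnN^*/L}+\beta N^*\Big).
\]
\item If $f$ is cooperative and $f(s,y(s)+x\one)\le f(s,y(s))+\ell x\one$ for all $s$ and all $x\ge0$, then
\[
Z_j(i)\le ny_j(t)+g_\ell(t)+\sqrt{2bnN_t\Big(\frac{2\eps}{L}+(1+\eps)^2\int_0^te^{2\ell s}ds\Big)}+\beta e^{\ell t}N_t .
\]
\end{enumerate}
\end{corollary}

In (iii) we can always take $\ell=L$. In the running example we can take $\ell=0$, so that the error does not grow exponentially at all.

We conclude the section by stating in what sense Theorem~\ref{thm:main} is optimal. Fix $f$, $\yt$, a coordinate $j$, a time $t\in(0,\sigma]$, and constants $C\ge0$ and $\beta,b>0$ with $b\le\beta^2$. Set $m:=\lfloor tn\rfloor$. Call a process \textbf{admissible} if $Z(0)\le n\yt$ and, for all $i<m$ and $1\le k\le a$,
\[
\E[\D Z_k(i)\mid\cH_i]\le f_k(i/n,Z(i)/n)+C/n,\qquad|\xi_k(i)|\le\beta,\qquad\E[\xi_k(i)^2\mid\cH_i]\le b .
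\]
The best bound that any theorem could give with failure probability $p$ is
\[
q_n(p):=\inf\{x:\Pr(Z_j(m)>x)\le p\text{ for every admissible process}\}.
\]
Let $\zeta$ be the random variable with mean $0$ and values in $\{\beta,-b/\beta\}$, so that $\E[\zeta^2]=b$. By a lemma of G.~Bennett \cite[Lemma 2.4.1]{DZ}, any $X\le\beta$ with mean $0$ and variance at most $b$ satisfies $\E[e^{\theta X}]\le\E[e^{\theta\zeta}]$ for $\theta\ge0$. Thus admissible processes satisfy Condition~\ref{c:bdd} with $\Lambda(\theta)=\log\E[e^{\theta\zeta}]$. The envelope in the next theorem is defined using this $\Lambda$.

\begin{theorem}\label{thm:opt}
Let $p=p(n)\in(0,1)$. The following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item If $p\to0$, then with $r:=\log(1/p)/n$,
\[
q_n(p)=ny_j^{[0]}(t)+(1+o(1))\,n\big(y_j^{[r]}(t)-y_j^{[0]}(t)\big).
\]
\item Suppose that $f$ is cooperative and continuously differentiable. Let $J(s)$ be the Jacobian of $f(s,\cdot)$ at $y(s)$, let the row vector $\pi(s)$ solve $\pi'=-\pi J$ with $\pi(t)$ the $j$th unit vector, and set $v:=\int_0^t(\pi(s)\one)^2ds$. If $p=e^{-o(n)}$ and $\limsup p<1$, then
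\[
q_n(p)=ny_j(t)+(1+o(1))\,x_p\sqrt{bvn},
\]
where $x_p$ is defined by $\Pr(|\cN|>x_p)=p$ for a standard normal $\cN$.
\item If $f$ is cooperative and has Lipschitz first derivatives, then $\E[Z_j(m)]\le ny_j(t)+O(1)$, uniformly over admissible processes.
\end{enumerate}
\end{theorem}

The term $Lt\log(2a)$ in $N_t$ is also needed.

\begin{proposition}\label{prop:entropy}
There is an absolute constant $c_0>0$ such that the following holds whenever $a\ge2$ and $Lt\ge1$. There is an $f$ as in Corollary~\ref{cor:explicit}(iii) with $\ell=0$ and $y\equiv0$ for which, for all large $n$, some admissible process with $b=\beta=1$ and $C=0$ has $\E[Z_1(m)]\ge c_0t\sqrt{Ln\log a}$.
\end{proposition}

In this situation, Corollary~\ref{cor:explicit}(iii) with $\eps=1$ has error $O(\sqrt{ntN_t}+N_t)$ for large $n$. Integrating over $N$ gives $\E[Z_1(m)]\le O(t\sqrt{Ln\log a})$. Hence $Lt\log(2a)$ cannot be replaced by a quantity of smaller order.

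\begin{Remark}[Scope]
When $p$ is constant and $f$ is merely Lipschitz, or is not cooperative, we do not determine $q_n(p)$ up to $o(\sqrt n)$. Also, optimality refers to the class of admissible processes. A process whose variance is known to change over time may obey a better bound.
\end{Remark}

\section{Proving Theorem~\ref{thm:main}}\label{sec:proof}

We start in the deterministic setting. Part (b) of the next lemma is the classical comparison theorem for cooperative systems (see \cite{walter}). We include a proof because our subsolutions may jump.

\begin{lemma}\label{lem:compare}
Let $z$ be an $h$-subsolution.
\begin{enumerate}[(a)]
\item If $\rho\ge0$ is absolutely continuous, then $z\pm\rho\one$ is an $(h\pm\rho'+L\rho)$-subsolution.
\item Suppose that $f$ is cooperative. If $x$ is absolutely continuous, $x(0)\ge z(0)$, and $x'\ge f(t,x)+h\one$ almost everywhere, then $z\le x$.
\end{enumerate}
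\end{lemma}

\begin{proof}
Part (a) holds since $f(t,z)\le f(t,z\pm\rho\one)+L\rho\one$. For (b), let $d(t):=\max_j(z_j(t)-x_j(t))_+$. Fix $j$ and $t$, and let $t_0:=\sup\{s\le t:z_j(s)\le x_j(s)\}$. On $(t_0,t]$ we have $z_j>x_j$, and so by cooperativity,
\[
f_j(\tau,z)\le f_j(\tau,\max\{z,x\})\le f_j(\tau,x)+Ld(\tau).
\]
Thus any $s\le t_0$ with $z_j(s)\le x_j(s)$ gives $z_j(t)-x_j(t)\le2B(t_0-s)+L\int_0^td$. Letting $s\to t_0$, we get that $d(t)\le L\int_0^td$. Gronwall's inequality now implies that $d=0$.
\end{proof}

As in \cite{warnke,BM}, our proof has a \emph{deterministic part} and a \emph{probabilistic part}. Those papers bound the martingale $\sum_{k<i}\xi(k)$ by its maximum, which discards the information of when the noise occurred. We instead store the noise in a reservoir $R$, and in each step we release a fraction $\kappa$ of the reservoir as forcing. The deterministic part says that $(Z-R)/n$ is then a subsolution. Since we only need upper bounds, we are free to add to the reservoir at any time.

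\begin{lemma}\label{lem:det}
Assume Condition~\ref{c:trend}, and let $0\le\kappa\le1$. Suppose that $R(0),\ldots,R(m)\in\R^a$ satisfy $R(i+1)\ge(1-\kappa)R(i)+\xi(i)$ for $i<m$. Then there is an $h$-subsolution $z$ on $[0,m/n]$ with $nz(i/n)=Z(i)-R(i)$ for all $i\le m$, where
\[
h(t):=(\kappa+L/n)\|R(\lfloor nt\rfloor)\|+\delta^*.
\]
\end{lemma}

\begin{proof}
Set $z(m/n):=(Z(m)-R(m))/n$. For $i<m$ and $t\in[i/n,(i+1)/n)$, define
\[
z(t):=\frac{Z(i)-R(i)}{n}+\Big(t-\frac in\Big)\Big(f\big(i/n,Z(i)/n\big)+\delta\one+\kappa R(i)\Big).
\]
By Condition~\ref{c:trend}, the left limit of $nz$ at $(i+1)/n$ is at least
\[
Z(i+1)-\xi(i)-(1-\kappa)R(i)\ge Z(i+1)-R(i+1).
\]
So all jumps of $z$ are downward. On $[i/n,(i+1)/n)$ we have $\|z(t)-Z(i)/n\|\le(\|R(i)\|+B+\delta)/n$, since $0\le\kappa\le1$. As $f$ is $L$-Lipschitz, it follows that
\[
z_j'(t)\le f_j(t,z(t))+\frac Ln\big(1+\|R(i)\|+B+\delta\big)+\delta+\kappa\|R(i)\|=f_j(t,z(t))+h(t).\qedhere
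\]
\end{proof}

The probabilistic part bounds the cost of the released noise. For intuition, suppose that the noise is a Brownian motion $W$, so that $dR=dW-u\,dt$ with $u=\kappa R$. It\^o's formula gives
\[
\frac{u(t)^2}{2\kappa}+\int_0^t\frac{u^2}2\,ds-\frac{\kappa t}2=\int_0^tu\,dW-\int_0^t\frac{u^2}2\,ds,
\]
and the exponential of the right-hand side is a supermartingale. So the cost is unlikely to exceed $N+\kappa t/2$. To build such a supermartingale in general, we use the method of mixtures of Robbins and Siegmund \cite{RoSi}. Discounting raises the mixed exponentials to the power $1-\kappa$, a device used by Chernov and Zhdanov \cite{CZ} in online learning. We will also use Ville's inequality, which says that a nonnegative supermartingale starting at $1$ ever reaches $e^N$ with probability at most $e^{-N}$.

\begin{lemma}\label{lem:prob}
Let $0<\kappa\le1/2$. For $i\ge0$ and $1\le j\le a$, let $\xi_j(i)$ be $\cH_{i+1}$-measurable with $\E[\xi_j(i)\mid\cH_i]=0$, and assume Condition~\ref{c:bdd} for all $i\ge0$. Define
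\[
R_j(0):=0,\qquad R_j(i+1):=\big((1-\kappa)R_j(i)+\xi_j(i)\big)_+,\qquad u_i:=\kappa\|R(i)\|.
\]
Then, with probability at least $1-e^{-N}$,
\[
\frac{\Lambda^*(u_i)}{2\kappa}+\sum_{k<i}\Lambda^*(u_k)\le N+(2+5\kappa i)\log(2a)\qquad\text{for all }i\ge0.
\]
\end{lemma}

\begin{proof}
Set $A:=\log(2a)$ and $\omega_x(\theta):=(\theta x-\Lambda(\theta))/\kappa$. Define
\[
\phi(x):=\int_0^\infty e^{\omega_x(\theta)}d\theta,\qquad\mu:=\int_0^\infty\frac\theta\kappa\, e^{\omega_0(\theta)}d\theta,\qquad\psi(x):=\phi(x)-\mu x .
\]
Since $\Lambda$ is finite near $0$ and eventually grows at least linearly, $\phi(0)$ and $\mu$ are positive and finite. Applying the inequalities $e^s-s\ge1$ and $e^s\ge es$ under the integral with $s=\theta x/\kappa$, we get $\psi(x)\ge\psi(0)$ and $\phi(x)\ge e\mu x$. Hence for all real $x$,
\begin{equation}\label{eq:psi}
\psi(x_+)\le\psi(x),\qquad\mu x\le\frac{\psi(x)}{e-1},\qquad\psi(x)\ge\frac{\phi(x)}2 .
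\end{equation}
Now let $x\ge0$. Since $\omega_x$ is concave, for each $\theta_0\ge0$ we have
\[
\phi(x)\ge\frac12\int_0^\infty e^{\omega_x((\theta_0+\theta)/2)}d\theta\ge\frac12e^{\omega_x(\theta_0)/2}\int_0^\infty e^{\omega_x(\theta)/2}d\theta .
\]
Taking the supremum over $\theta_0$, and then using $\omega_x/2\ge\omega_0/2\ge\omega_0$, we get that
\begin{equation}\label{eq:half}
\phi(x)\ge\frac12e^{\Lambda^*(x)/(2\kappa)}\int_0^\infty e^{\omega_x(\theta)/2}d\theta\ge\frac12e^{\Lambda^*(x)/(2\kappa)}\phi(0).
\end{equation}
In particular, $\Lambda^*(x)$ is finite whenever $\phi(x)$ is.

Let $\Psi_i:=\sum_j\psi(\kappa R_j(i))$. We claim that if $\Psi_i$ is almost surely finite, then
\begin{equation}\label{eq:step}
\E[\Psi_{i+1}\mid\cH_i]\le\Psi_i\,e^{5\kappa A-\Lambda^*(u_i)}.
\end{equation}
Write $x_j:=\kappa R_j(i)\in[0,u_i]$ and $x_j':=(1-\kappa)x_j+\kappa\xi_j(i)$, and let $F(s):=\sum_j\int_0^\infty e^{s\omega_{x_j}(\theta)}d\theta$. Condition~\ref{c:bdd} gives $\E[e^{\omega_{x'_j}(\theta)}\mid\cH_i]\le e^{(1-\kappa)\omega_{x_j}(\theta)}$. So by Tonelli's theorem and H\"older's inequality,
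\[
\E\Big[\sum_j\phi(x_j')\,\Big|\,\cH_i\Big]\le F(1-\kappa)\le F(1)^{1-2\kappa}F(1/2)^{2\kappa}.
\]
Every $x_j$ is at most $u_i$, and some $x_j$ equals $u_i$. Thus the first inequality of \eqref{eq:half} implies that
\[
F(1/2)\le a\int_0^\infty e^{\omega_{u_i}(\theta)/2}d\theta\le2a\,e^{-\Lambda^*(u_i)/(2\kappa)}F(1).
\]
It follows that $F(1-\kappa)\le\eta F(1)$, where $\eta:=e^{2\kappa A-\Lambda^*(u_i)}$. Let $P:=\mu\sum_jx_j\ge0$, so that $F(1)=\Psi_i+P$. Then
\begin{align*}
\E[\Psi_{i+1}\mid\cH_i]&\le\eta(\Psi_i+P)-(1-\kappa)P\\
&\le\eta\big(\Psi_i+\kappa(1+2A)P\big)\\
&\le\eta\,\Psi_i(1+3\kappa A).
\end{align*}
The first line uses $\psi((x_j')_+)\le\psi(x_j')$ and $\E[x_j'\mid\cH_i]=(1-\kappa)x_j$. The second uses $1-\kappa\ge\eta(1-\kappa)e^{-2\kappa A}\ge\eta(1-\kappa-2\kappa A)$. The third uses $P\le\Psi_i/(e-1)$, from \eqref{eq:psi}, and $1+2A\le3(e-1)A$, which holds since $A\ge\log2$. This proves \eqref{eq:step}.

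By induction, every $\Psi_i$ is integrable and every $\Lambda^*(u_i)$ is almost surely finite. By \eqref{eq:step},
\[
\frac{\Psi_i}{\Psi_0}\exp\Big(\sum_{k<i}\Lambda^*(u_k)-5\kappa Ai\Big)
\]
is a nonnegative supermartingale starting at $1$. With probability at least $1-e^{-N}$, it stays below $e^N$ forever. Finally, $\Psi_0=a\phi(0)$, so \eqref{eq:psi} and \eqref{eq:half} give $\Psi_i/\Psi_0\ge e^{\Lambda^*(u_i)/(2\kappa)}/(4a)$. The lemma follows by taking logarithms, since $\log(4a)\le2A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\kappa:=L/(\eps n)\le1/2$, and redefine $\xi(i):=0$ for $i\ge m$. Since $\{i<m\}\in\cH_i$ and $\Lambda\ge0$, Lemma~\ref{lem:prob} applies. With $u(t):=u_{\lfloor nt\rfloor}$, its conclusion divided by $n$ is \eqref{eq:budget}. Now apply Lemma~\ref{lem:det} to the same $R$. As $L/n=\eps\kappa$, we have $h=(1+\eps)u+\delta^*$. Moreover $Z(i)/n-z(i/n)=R(i)/n$. This vanishes at $i=0$, and its coordinates lie between $0$ and $u_i/(\kappa n)=\eps u_i/L$, which is \eqref{eq:close}.
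\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Here $\Lambda^*(x)=b\beta^{-2}H(\beta x/b)$, where $H(s)=(1+s)\log(1+s)-s$. We use two standard facts:
\[
\Lambda^*((1+\eps)x)\le(1+\eps)^2\Lambda^*(x),\qquad x\le\sqrt{2b\Lambda^*(x)}+\beta\Lambda^*(x)/3 .
\]
The first holds since $H(s)/s^2$ is decreasing. For the second, when $x>0$, take $1/\theta=\beta/3+\sqrt{b/(2\Lambda^*(x))}$ in $\theta x\le\Lambda^*(x)+\Lambda(\theta)\le\Lambda^*(x)+\frac{b\theta^2}{2(1-\beta\theta/3)}$.

Assume that the conclusion of Theorem~\ref{thm:main} holds, and let $\chi(s):=n\Lambda^*(u(s))$, so that
\begin{equation}\label{eq:invert}
nu(s)\le\sqrt{2bn\chi(s)}+\beta\chi(s)/3 .
\end{equation}
The function $\rho:=g_L/n$ satisfies $\rho'=L\rho+\delta^*$. By Lemma~\ref{lem:compare}(a), $z-\rho\one$ is a $(1+\eps)u$-subsolution, and its initial value is at most $\yt$. The cost of $(1+\eps)u$ on $[0,t]$ is at most $r$, so $nz_j(t)\le ny_j^{[r]}(t)+g_L(t)$. Also $\chi(t)\le2LN_t/\eps$ by \eqref{eq:budget}. Now (i) follows from \eqref{eq:close} and \eqref{eq:invert}.

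For (ii) and (iii), let $\rho$ instead solve $\rho'=\ell\rho+(1+\eps)u+\delta^*$ with $\rho(0)=\lambda/n$, where $\ell:=L$ in (ii). Lemma~\ref{lem:compare}(b) applies to $x:=y+\rho\one$, and gives $z\le y+\rho\one$. Together with \eqref{eq:close}, this shows that
\begin{equation}\label{eq:duhamel}
Z_j(i)-ny_j(t)-g_\ell(t)\le\frac\eps Lnu(t)+(1+\eps)\int_0^te^{\ell(t-s)}nu(s)\,ds .
\end{equation}
Given $0\le\gamma\le\ell$, set
\[
K:=\frac{\eps}{2L}e^{-\gamma t}\chi(t)+\int_0^te^{-\gamma s}\chi(s)\,ds,\qquad V:=\frac{2\eps}Le^{\gamma t}+(1+\eps)^2\int_0^te^{2\ell(t-s)+\gamma s}ds .
\]
By \eqref{eq:invert} and the Cauchy--Schwarz inequality, the right-hand side of \eqref{eq:duhamel} is at most $\sqrt{2bnVK}+\beta e^{\ell t}K$. If $\gamma=0$, then $K\le N_t$, which proves (iii).

For (ii), take $\gamma=\eps L$. We have $\int_0^s\chi\le N_s$ for all $s\le t$, since both sides are linear between multiples of $1/n$. Integrating by parts and using \eqref{eq:budget},
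\[
K\le e^{-\gamma t}N_t+\int_0^t\gamma e^{-\gamma s}N_s\,ds=N_0+\frac{5L\log(2a)}{\eps}\int_0^te^{-\gamma s}ds\le N^*.
\]
Since $2\eps\le\frac{(1+\eps)^2}{2-\eps}\le\frac{(1+2\eps)^2}2$ for $0<\eps\le1$, we also have
\[
V=\frac{2\eps}Le^{\eps Lt}+\frac{(1+\eps)^2}{(2-\eps)L}\big(e^{2Lt}-e^{\eps Lt}\big)\le\frac{(1+2\eps)^2}{2L}e^{2Lt}.
\]
This proves (ii).
\end{proof}

\begin{Remark}[Adapting Warnke's Argument]
The authors of \cite{BM} report that they could not carry Warnke's proof over to the one-sided setting. Lemma~\ref{lem:det} with $\kappa=0$ does this, and it improves Theorem~\ref{thm:BM} for every choice of that theorem's parameters. Under its hypotheses we may assume that $\delta\le\beta+B\le\lambda$, so that $n\delta^*\le4L\lambda$. Let $R(i):=\sum_{k<i}\xi(k)$. As shown in \cite{BM} by Freedman's inequality, $\max_{i\le m}\|R(i)\|\le\lambda$ with the probability stated in Theorem~\ref{thm:BM}. Lemma~\ref{lem:det} then gives a $(5L\lambda/n)$-subsolution $z$, and Lemma~\ref{lem:compare}(b) gives $nz\le ny+(6e^{Lt}-5)\lambda\one$. Hence $Z_j(i)-ny_j(t)\le(6e^{Lt}-4)\lambda<3\lambda e^{2Lt}$.
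\end{Remark}

\section{Proving Theorem~\ref{thm:opt} and Proposition~\ref{prop:entropy}}\label{sec:opt}

In this section $\Lambda(\theta)=\log\E[e^{\theta\zeta}]$. For $0\le x\le\beta$, the value $\Lambda^*(x)$ is the relative entropy, with respect to the law of $\zeta$, of the law on $\{\beta,-b/\beta\}$ with mean $x$. For $x>\beta$ it is infinite. Near $0$ we have $\Lambda(\theta)\sim b\theta^2/2$ and $\Lambda^*(x)\sim x^2/(2b)$. In particular, $\Lambda^*(x)=\Theta(x^2)$ on $[0,\beta]$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(i)]
Let $N:=\log(1/p)\to\infty$ and $\alpha:=\max\{x\le\beta:t\Lambda^*(x)\le r\}$. Then $\alpha=\Theta(\min\{1,\sqrt r\})$, and so $\alpha\sqrt n\to\infty$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int_0^tu\le t\alpha\qquad\text{whenever $u$ has cost at most $r$.}
\end{equation}
By Lemma~\ref{lem:compare}(a), adding $\alpha(1-e^{-Ls})L^{-1}\one$ to a $0$-subsolution gives an $\alpha$-subsolution. Hence $y_j^{[r]}(t)-y_j^{[0]}(t)=\Omega(\alpha)$, and it suffices to show that $q_n(p)=ny_j^{[r]}(t)+o(n\alpha)$. Fix $0<\eps<1$. Below, $n$ is large in terms of $\eps$, and the implicit constants do not depend on $\eps$.

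\emph{Upper bound.} Apply Theorem~\ref{thm:main} to an admissible process with $I=m$, and let $t':=m/n$. Since $N_t\le(1+\eps)N$, convexity shows that $\bar u:=u/(1+\eps)$ has cost at most $r$ on $[0,t']$. Set $\bar u:=0$ on $(t',t]$. Let $\rho$ solve $\rho'=L\rho+3\eps\bar u+\delta^*$ with $\rho(0)=0$. Then $\rho(t')=O(\eps\alpha)$, by \eqref{eq:jensen} and since $\delta^*=O(1/n)$. As $(1+\eps)u\le(1+3\eps)\bar u$, Lemma~\ref{lem:compare}(a) shows that $z-\rho\one$ is a $\bar u$-subsolution on $[0,t']$. It remains one if we continue it to $[0,t]$ with slope $-B$. Therefore $z_j(t')\le y_j^{[r]}(t)+O(\eps\alpha)$.

Next, \eqref{eq:budget} gives $\Lambda^*(u(t'))\le4Lr/\eps$, so $u(t')=O(\alpha/\sqrt\eps)$. By \eqref{eq:close}, we conclude that $q_n(p)\le ny_j^{[r]}(t)+O(\sqrt\eps\,n\alpha)$.

\emph{Lower bound.} We build a process which imitates a nearly optimal subsolution, and then use the standard change of measure from large deviation theory. Choose $u$ and $z$ as in the definition of the envelope, with $z_j(t)\ge y_j^{[r]}(t)-1/n$. Note that $u\le\beta$ almost everywhere. Let $F(s):=f(s,z(s))$, so that $D(s):=z(s)-\int_0^s(F+u\one)$ is nonincreasing.

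As $z$ may be irregular, we sample it at random times. For $i<m$, let $s_i$ be uniform on $[i/n,(i+1)/n)$ and let $\zeta_i$ be a copy of $\zeta$, all independent. Set $s_m:=m/n$, and let $\cH_i$ be generated by $s_0,\ldots,s_m$ and $\zeta_0,\ldots,\zeta_{i-1}$. Define recursively
\[
Z(i):=nD(s_i)+\sum_{k<i}\big(f(k/n,Z(k)/n)+\zeta_k\one\big),\qquad 0\le i\le m.
\]
This process is admissible, because $D$ is nonincreasing and $D(0)\le\yt$.

Let $\Q$ be the product measure under which the $s_i$ keep their laws, while $\zeta_i\in\{\beta,-b/\beta\}$ has mean $(1-\eps)n\int_{i/n}^{(i+1)/n}u$. By convexity of $\Lambda^*$, the relative entropy of $\Q$ with respect to $\Pr$ is at most $(1-\eps)nr=(1-\eps)N$. Observe that
\[
Z(i)-nz(s_i)=T(i)+\sum_{k<i}\big(f(k/n,Z(k)/n)-f(s_k,z(s_k))\big),
\]
where
\[
T(i):=\sum_{k<i}\big(F(s_k)+\zeta_k\one\big)-n\int_0^{s_i}(F+u\one).
\]
Under $\Q$, the sum in $T(i)$ has independent bounded terms, and its mean is $n\int_0^{i/n}(F+(1-\eps)u\one)$. By Kolmogorov's maximal inequality, \eqref{eq:jensen} and $\alpha\sqrt n\to\infty$, there is an event $\mathcal E$ with $\Q(\mathcal E)=1-o(1)$ on which $\max_i\|T(i)\|=O(\eps n\alpha)$. Since
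\[
\|Z(i)-nz(s_i)\|\le\|T(i)\|+\frac Ln\sum_{k<i}\big(1+\|Z(k)-nz(s_k)\|\big),
\]
the discrete Gronwall inequality gives $\|Z(m)-nz(s_m)\|=O(\eps n\alpha)$ on $\mathcal E$. Also $z_j(s_m)\ge z_j(t)-(B+\beta)/n$. Thus $Z_j(m)\ge ny_j^{[r]}(t)-O(\eps n\alpha)$ on $\mathcal E$.

By the data processing inequality, $\Q(\mathcal E)\log(1/\Pr(\mathcal E))\le(1-\eps)N+\log2$. So $\Pr(\mathcal E)>e^{-N}=p$ for large $n$, and therefore $q_n(p)\ge ny_j^{[r]}(t)-O(\eps n\alpha)$. Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(ii) and (iii)]
The off-diagonal entries of $J$ are nonnegative, so $\pi\ge0$. Write $w(s):=\pi(s)\one$, and note that $v>0$ since $w(t)=1$. By passing to subsequences, we may assume in (ii) that $p\to p_0\in[0,1)$.

First suppose that $p_0=0$, and let $r:=\log(1/p)/n\to0$. By Lemma~\ref{lem:compare}(b), the supremum defining the envelope can be restricted to the solutions of $x'=f(s,x)+u\one$ with $x(0)=\yt$. In particular $y^{[0]}=y$. If $u$ has cost at most $r$, then $\|x-y\|=O(\sqrt r)$ by \eqref{eq:jensen} and Gronwall's inequality. Hence $(\pi(x-y))'=wu+o(\sqrt r)$ uniformly, and
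\[
y_j^{[r]}(t)-y_j(t)=\sup_u\int_0^twu+o(\sqrt r).
\]
Let $\theta:=\sqrt{2r/(bv)}$. Then $\theta\int_0^twu\le r+\int_0^t\Lambda(\theta w)=(2+o(1))r$. Conversely, for fixed $0<\eps<1$ and large $n$, the function $u=(1-\eps)\theta bw$ has cost at most $r$. So the supremum is $(1+o(1))\sqrt{2bvr}$. Since $x_p\sim\sqrt{2\log(1/p)}$, this case follows from part (i).

For the remaining claims we linearize the process itself. Given an admissible $Z$ with noise $\xi$, define
\[
\hat Z(0):=n\yt,\qquad\D\hat Z(i):=f(i/n,\hat Z(i)/n)+(C/n)\one+\xi(i).
\]
For $n\ge L$, cooperativity and the Lipschitz condition imply that $x\mapsto x+f(i/n,x/n)$ preserves order. Thus $Z(i)\le\hat Z(i)$ by induction. Let $U(i):=\hat Z(i)-ny(i/n)$. By Gronwall's inequality, $\max_i\|U(i)\|=O(1+\max_i\|\sum_{k<i}\xi(k)\|)$, so Doob's inequality gives $\E[\max_i\|U(i)\|^2]=O(n)$. We can write
\[
U(i+1)=\big(\mathrm{Id}+J(i/n)/n\big)U(i)+\xi(i)+\eta(i),
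\]
where $\eta(i)$ is $O(1/n)$ plus the remainder in the first-order expansion of $f(i/n,\cdot)$ at $y(i/n)$ with increment $U(i)/n$. Set $\pi_m:=\pi(t)$ and $\pi_i:=\pi_{i+1}(\mathrm{Id}+J(i/n)/n)$. These vectors are nonnegative, and $\max_i\|\pi_i-\pi(i/n)\|\to0$ by the convergence of Euler's method. Telescoping $\pi_iU(i)$ gives
\begin{equation}\label{eq:linear}
U_j(m)=S(m)+\sum_{i<m}\pi_{i+1}\eta(i),\qquad\text{where }S(i):=\sum_{k<i}\pi_{k+1}\xi(k).
\end{equation}
If $f$ has Lipschitz derivatives, then $\E\|\eta(i)\|=O(1/n+\E\|U(i)\|^2/n^2)=O(1/n)$. As $\E[S(m)]=0$, this proves (iii). (Bounds of this kind for Markov chains with exact drift appear in work of Gast \cite{gast}.)

Finally, suppose that $p_0>0$. As $f$ is continuously differentiable, the sum involving $\eta$ in \eqref{eq:linear} is $o(\sqrt n)$ in probability, uniformly over admissible processes. We use the following consequence of the martingale invariance principle \cite{DR} and the reflection principle. Fix $V,x>0$. If for each $n$ we have a martingale starting at $0$, with increments $O(1)$ and conditional variances summing to $(1+o(1))Vn$, then the probability that it ever exceeds $x\sqrt{Vn}$ tends to $\Pr(|\cN|>x)$.

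By Minkowski's inequality, $\E[(\D S(i))^2\mid\cH_i]\le b(\pi_{i+1}\one)^2$, and these bounds sum to $(1+o(1))bvn$. Append independent $\pm1$ steps to $S$ until its conditional variances sum to at least $bvn$. It follows that for each fixed $x>0$,
\begin{equation}\label{eq:clt}
\sup_Z\Pr\big(Z_j(m)>ny_j(t)+x\sqrt{bvn}\big)\le\Pr(|\cN|>x)+o(1).
\end{equation}
For the converse, fix $x'>x$. Let $\xi(i)=\pm\sqrt b\,\one$ with independent uniform signs until $S$ first exceeds $x'\sqrt{bvn}$, and let $\xi(i)=0$ afterwards. The corresponding process $\hat Z$ is admissible, and $S(m)>x'\sqrt{bvn}$ with probability $\Pr(|\cN|>x')+o(1)$. Letting $x'\to x$, we see that \eqref{eq:clt} is an equality. This proves (ii), since $\Pr(|\cN|>x)$ is continuous and strictly decreasing in $x>0$.
\end{proof}

\begin{Remark}[The Constant in Corollary~\ref{cor:explicit}]\label{rem:sharp}
Take $a=1$, $f(t,x)=L\sin x$ and $\yt=0$. Then $v=(e^{2Lt}-1)/(2L)$, so for $1\ll N\ll n$,
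\[
q_n(e^{-N})=(1+o(1))\sqrt{(e^{2Lt}-1)\,bnN/L}.
\]
As $\eps\to0$ slowly, this matches Corollary~\ref{cor:explicit}(iii) with $\ell=L$ for every $t$. Taking $Lt$ large shows that neither the exponent nor the leading constant of Corollary~\ref{cor:explicit}(ii) can be improved.
\end{Remark}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $\yt:=0$ and $f_k(s,x):=\min\{\frac L2(\max_lx_l-x_k),Lt\}$. This system is bounded, cooperative and $L$-Lipschitz, and it vanishes at every multiple of $\one$. Let the $\xi_k(i)$ be independent uniform signs, and let $\mu:=L/(2n)\le1$. Define $X(0):=0$ and
\[
X(i+1):=(1-\mu)X(i)+\xi(i),\qquad Z_k(i):=X_k(i)+\mu\sum_{i'<i}\max_lX_l(i').
\]
Since $\|X(i)\|\le tn$, we have $\D Z(i)=f(i/n,Z(i)/n)+\xi(i)$, so $Z$ is admissible. For $tn/2\le i<m$, the coordinates of $X(i)$ are independent weighted sums of signs, with weights at most $1$ and common variance at least $(1-e^{-2\mu i})/(2\mu)\ge(1-e^{-1/2})n/L$. The expected maximum of $a$ independent standard normals is $\Omega(\sqrt{\log a})$. So by the central limit theorem and uniform integrability, $\E[\max_lX_l(i)]=\Omega(\sqrt{n\log(a)/L})$ for all these $i$ once $n$ is large. Summing over $i$, and noting that the other terms have nonnegative expectation, we get $\E[Z_1(m)]=\Omega(t\sqrt{Ln\log a})$.
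\end{proof}

\section{Recovering a Sharper Version of Wormald's Theorem}\label{sec:two}

In \cite{BM}, the two-sided method is recovered by rerunning the proof. We deduce it directly from Corollary~\ref{cor:explicit}. Here $f$ satisfies a) and b), and need not be cooperative.

\begin{theorem}\label{thm:two}
Let $n,N,\delta,\eps,I,m$ be as in Theorem~\ref{thm:main}, and let $\beta,b>0$ and $\lambda\ge0$. Suppose that a process $(Y(i))_{i\ge0}$ satisfies the following for all $0\le i<m$ and $1\le j\le a$:
\begin{enumerate}
\item The `Boundedness Hypothesis': $|X|\le\beta$ and $\E[X^2\mid\cH_i]\le b$, where $X$ is either $\D Y_j(i)$ or $\D Y_j(i)-\E[\D Y_j(i)\mid\cH_i]$.
\item The `Trend Hypothesis': $|\E[\D Y_j(i)\mid\cH_i]-f_j(i/n,Y(i)/n)|\le\delta$.
\item The `Initial Condition': $\|Y(0)-n\yt\|\le\lambda$.
\end{enumerate}
Set $N':=N+7\eps^{-2}\log(4a)$. Then, with probability at least $1-e^{-N}$, for all $0\le i\le m$,
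\[
\|Y(i)-ny(i/n)\|\le e^{Li/n}\Big((1+2\eps)\sqrt{bnN'/L}+\beta N'+\lambda+\frac{2\delta n}L+4(1+B)\Big).
\]
\end{theorem}

\begin{proof}
Consider the process $Z(i):=(Y(i)-ny(i/n),\ ny(i/n)-Y(i))$ in $\R^{2a}$. Up to signs, its noise is that of $Y$. So by Remark~\ref{rem:bennett}, it satisfies Condition~\ref{c:bdd} of Theorem~\ref{thm:main} with $\Lambda$ as in \eqref{eq:bennett}. For $1\le k\le2a$, define
\[
\tilde f_k(t,x):=\min\{L\max_l(x_l)_+,\,2B\}.
\]
This system is cooperative, $L$-Lipschitz and bounded by $2B$, and its solution starting at $0$ is identically $0$. With $t=i/n$, we have
\[
\|f(t,Y(i)/n)-f(t,y(t))\|\le\tilde f_k(t,Z(i)/n),\qquad\|ny(t+1/n)-ny(t)-f(t,y(t))\|\le\frac{L(1+B)}n .
\]
So $Z$ satisfies Condition~\ref{c:trend} for $\tilde f$, with $\delta_1:=\delta+L(1+B)/n$ in place of $\delta$. Since $n\ge2L$, the corresponding $\delta_1^*$ satisfies
\[
n\delta_1^*/L=n\delta_1/L+1+2B+\delta_1\le2\delta n/L+4(1+B).
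\]
The result now follows from Corollary~\ref{cor:explicit}(ii), as $g_L(t)\le e^{Lt}(\lambda+n\delta_1^*/L)$.
\end{proof}

Neither the error nor the probability in Theorem~\ref{thm:two} depends on $\sigma$. When $L\sigma$ is large, this saves a factor of order $\sqrt{L\sigma}$ over \cite{warnke}. For short time intervals one can use Corollary~\ref{cor:explicit}(iii) in the last step instead. The exponent and the leading constant are again best possible, by Remark~\ref{rem:sharp}, because each admissible process is dominated by a process $\hat Z$ which satisfies the two-sided Trend Hypothesis.

\end{document}
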